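\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat O}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\begin{document}

\title{Functorial Morita Equivalence and\\ Families of Dirac Structures on Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We assemble the quantizations of all constant Dirac structures on the
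$n$-torus into one continuous field of $C^*$-algebras, and we prove that the
local homeomorphisms of the base which lift to this field are exactly those
given by $O(n,n|\Z)$. The lifts come from a uniform construction of Morita
bimodules, asked for by Tang and Weinstein, which is functorial on a finite
extension of $O(n,n|\Z)$. For $O(n,n|\Z)$ itself, a continuous functorial
choice of bimodules exists if and only if $n\le 3$.
\end{abstract}

\section{Introduction}

A real skew-symmetric $n\times n$ matrix $\Pi$, $n\geq2$, is a constant
Poisson structure on the torus $\T^n$. Its quantization is the $C^*$-algebra
$\cA_\Pi$ generated by unitaries $U_m$, $m\in\Z^{n*}$, with
\begin{equation}\label{eq-torus}
U_mU_k=\ee(-\tfrac12 m\cdot\Pi k)\,U_{m+k},\qquad \ee(t)=e^{2\pi it}.
\end{equation}
Over the space $\cT_n$ of all such matrices, these algebras form a continuous
field in which each $U_m$ is a continuous section \cite{ri:fields}. Rieffel
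and Schwarz \cite{rs} conjectured that the fractional linear action of
$SO(n,n|\Z)$ preserves the (strong) Morita equivalence class of $\cA_\Pi$.
This was proved by Li \cite{li} and by Tang and Weinstein \cite{tw}. In this
paper, we will realize these equivalences by automorphisms of a single
continuous field over a compactification of $\cT_n$, and we will determine how
they compose.

The compactification is the one used in \cite{tw}. Let $V=\R^n\oplus\R^{n*}$,
with elements $v=(X_v,\xi_v)$, quadratic form $q(v)=\xi_v\cdot X_v$, and
bilinear form $\langle v,w\rangle=\xi_v\cdot X_w+\xi_w\cdot X_v$. The group
$O(n,n|\Z)$ consists of the isometries preserving
$\Lambda=\Z^n\oplus\Z^{n*}$. It acts on the compact manifold $\cD_n$ of
maximal isotropic subspaces of $V$, the constant {\bf Dirac structures} on
$\T^n$. We regard $\cT_n$ as an open subset of $\cD_n$ by identifying $\Pi$
with its graph $\Gamma_\Pi=\{(\Pi\xi,\xi)\}$, and we say that $g\Pi$ is
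{\bf defined} if $g\Gamma_\Pi\in\cT_n$. To a Dirac structure $\Gamma$ and a
subtorus $M$ complementary to the foliation $\Gamma\cap\R^n$, Tang and
Weinstein attach a crossed product $\cA_{\Gamma,M}$. It is isomorphic to
$\cA_{h\Gamma}$ for some $h\in O(n,n|\Z)$ with $h\Gamma\in\cT_n$
\cite[Proposition 3.3]{tw}. Their main result is the following.

\begin{thm}[\cite{tw}]\label{thm-tw}
The Morita equivalence class of $\cA_{\Gamma,M}$ depends only on the
$O(n,n|\Z)$ orbit of $\Gamma$.
\end{thm}

For one pair of algebras at a time, much more is now known. Elliott and Li
classified the $\cA_\Pi$ up to Morita equivalence \cite{el2}. The converse of
Theorem \ref{thm-tw} fails \cite{rs}, although there are converses for
complete Morita equivalence \cite{sc} and for generic smooth quantum tori
\cite{el1}. Chakraborty and Kundu \cite{ck} have recently made Li's bimodules
equivariant for certain finite cyclic groups. These results do not say whether
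the quantizations fit together over $\cD_n$, or whether the equivalences can be
made to respect the group law. Tang and Weinstein asked for a uniform
construction of the bimodules, in connection with the Picard groupoid of their
algebras \cite[Remark 5.2]{tw}. For the action of $SL(2,\Z)$ on $\cT_2$, the
composition of bimodules was worked out by Polishchuk and Schwarz \cite{ps}.

To state our answers, we call an imprimitivity bimodule an {\bf equivalence}.
An equivalence between two continuous fields over the same base means a
continuous field of equivalences between their fibres.

\begin{defi}\label{def-system}
Let $G$ be a group with a homomorphism to $O(n,n|\Z)$. A {\bf functorial
system} for $G$ assigns an $\cA_{g\Pi}$--$\cA_\Pi$ equivalence $E(g,\Pi)$ to
each $g\in G$ and $\Pi\in\cT_n$ with $g\Pi$ defined, in such a way that
\begin{enumerate}
\item[(i)] $E(g,h\Pi)\otimes_{\cA_{h\Pi}}E(h,\Pi)\cong E(gh,\Pi)$;
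\item[(ii)] for fixed $g$, and locally in $\Pi$, the $E(g,\Pi)$ are isomorphic
to the fibres of a continuous field of equivalences.
\end{enumerate}
\end{defi}

Without (ii) the notion would be uninteresting, since one could route all
equivalences through a chosen point of each orbit.

We will construct a functorial system for an extension $\hO_n$ of $O(n,n|\Z)$
by $(\Z/2)^{2n}$, and show that {\em $O(n,n|\Z)$ itself has a functorial
system if and only if $n\le3$} (Theorem \ref{thm-functor}). The negative part
allows arbitrary $C^*$-bimodules, with no smoothness assumed. Our main theorem
(Theorem \ref{thm-main}) then says that {\em the stabilized quantum tori extend
to a continuous field over all of $\cD_n$, and a homeomorphism between
connected open subsets of $\cD_n$ lifts to this field if and only if it comes
from $O(n,n|\Z)$.} Theorem \ref{thm-tw} is recovered by looking at one fibre.
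Its converse, which is false for single fibres, thus becomes true for families.

The method is to give the bimodules enough extra structure to make them
unique. This structure is an integrated form of the constant curvature
connections of Schwarz \cite{sc}, with a normalization along $\Lambda$.
Existence comes from Rieffel's Heisenberg modules \cite{ri:modules}, as in
\cite{li}, and functoriality follows from uniqueness. The obstruction to gluing
over $\cD_n$ lies in $H^4(\cD_n,\Z)$, and we show that it vanishes by
descending it to a flag manifold. For $n\ge4$, we rule out functorial systems
by finding the ``magic square'' of Mermin and Peres \cite{me,pe} in the centers
of the algebras $\cA_\Pi$.

\begin{rk}
{\em The group $\hO_n$ is familiar from lattice vertex algebras \cite{flm}, and
the splitting problem for its finite analog was solved by Griess \cite{gr}.
Related lifting problems for T-duality are studied in \cite{hm,wa}. Nonsplitting
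of an extension would only show that one particular system of bimodules fails
to descend to $O(n,n|\Z)$, whereas we must exclude all systems.}
\end{rk}

\section{Linear algebra of the lattice}

Let $e_i$ and $f_i$ be the standard bases of $\R^n$ and $\R^{n*}$. As in
\cite{tw}, we put $\rho(A)(X,\xi)=(AX,(A^t)^{-1}\xi)$ for $A\in GL(n,\Z)$ and
$\nu(N)(X,\xi)=(X+N\xi,\xi)$ for integral $N\in\cT_n$, and we let $\sigma_I$
exchange $e_i$ and $f_i$ for $i\in I$. We use the following facts from
\cite[Section 2]{tw}.

The group $O(n,n|\Z)$ is generated by $\sigma_{\{1\}}$ and the $\rho(A)$. Each
Dirac structure is carried into $\cT_n$ by some $\sigma_I$. Dirac structures are
the graphs of anti-isometries from the span of the $e_i+f_i$ to the span of the
$e_i-f_i$, so that $\cD_n\cong O(n)$. In this picture the maximal compact
subgroup $O(n)\times O(n)$ acts by left and right translations, and the
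$\sigma_I$ are the left translations by diagonal matrices. An isometry preserves
each component of $\cD_n$ exactly when its determinant is $1$. In particular,
$g\Pi$ can be defined only if $\det g=1$.

For $\lambda,\mu\in\Lambda$, put
$\eps(\lambda,\mu)=(-1)^{\xi_\mu\cdot X_\lambda}$. This cocycle defines a
central extension $\{\pm1\}\times\Lambda$ of $\Lambda$.

\begin{defi}
$\hO_n$ is the group of automorphisms
$(s,\lambda)\mapsto(s\eta(\lambda),g\lambda)$ of this extension with
$g\in O(n,n|\Z)$. Thus $\eta:\Lambda\to\{\pm1\}$ satisfies
\begin{equation}\label{eq-eta}
\eta(\lambda+\mu)\,\eps(\lambda,\mu)=\eta(\lambda)\eta(\mu)\,\eps(g\lambda,g\mu).
\end{equation}
We denote an element of $\hO_n$ and its image by the same letter $g$, and its
sign function by $\eta_g$.
\end{defi}

For any $g\in O(n,n|\Z)$ we have
$\eps(g\lambda,g\mu)/\eps(\lambda,\mu)=(-1)^{N(\lambda,\mu)}$ with $N$
alternating, so $\eta(\lambda)=(-1)^{\sum_{i<j}N_{ij}\lambda_i\lambda_j}$ solves
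\eqref{eq-eta}. Hence $\hO_n$ is an extension of $O(n,n|\Z)$ by
${\rm Hom}(\Lambda,\pm1)$. The signs $(-1)^{\sum_{i\in I}\xi_iX_i}$ lift the
$\sigma_I$ to a subgroup $\Sigma\cong(\Z/2)^n$ of $\hO_n$. Ignoring the last
pair of coordinates gives an inclusion $\hO_n\subset\hO_{n+1}$.

\begin{lem}\label{lem-split}
If $n\le3$, the extension $\hO_n$ splits over $SO(n,n|\Z)$.
\end{lem}
\pf
Sign functions can be restricted to a smaller lattice, so we may take $n=3$.
The cocycle $\eps$ also defines a central extension $J$ of $\Lambda/2\Lambda$
by $\pm1$, and it suffices to lift the action of $SO(3,3|\Z)$ to $J$. Such an
extension is determined by its squaring map, here $(-1)^q$.

Take anticommuting $\gamma_1,\dots,\gamma_8$ with $\gamma_i^2=1$, and divide
the group of even monomials $\pm\gamma_I$ by the central involution
$\gamma_1\cdots\gamma_8$. The result is a central extension of the space of
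even subsets of $\{1,\dots,8\}$ modulo complementation, with squaring map
$(-1)^{|I|/2}$. This is the classical model of the split quadratic space of
dimension $6$ over $\Z/2$, in which the orthogonal group is $S_8$ and the
reflections are the transpositions. So the group just constructed is $J$. Even
permutations of the $\gamma_i$ fix $\gamma_1\cdots\gamma_8$, hence $A_8$ acts
on $J$.

Finally, $\sigma_{\{1\}}$ reduces to a reflection, while $\rho(GL(3,\Z))$
reduces to the simple group $GL(3,\Z/2)$, which must lie in $A_8$. The sign
character of $S_8$ therefore pulls back to the determinant, and $SO(3,3|\Z)$
maps into $A_8$.
\qed

\medskip
The rest of this section prepares for the case $n\geq4$. Let $P_n$ be the group
of all $\nu(N)\rho(A)$ with $A\in SL(n,\Z)$. It preserves $\cT_n$. It is perfect
for $n\ge3$, since $SL(n,\Z)$ is perfect and has no coinvariants in
$\bigwedge^2\Z^n$.

\begin{lem}\label{lem-orbit}
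The stabilizer of $f_1$ in $P_4$ is perfect. If $v,w\in\Lambda$ span an
isotropic plane and $\xi_v,\xi_w$ are part of a basis of $\Z^{4*}$, then
$(v,w)$ is in the $P_4$ orbit of $(f_1,f_2)$.
\end{lem}
\pf
The stabilizer is given by $A^tf_1=f_1$ and $Nf_1=0$. It is generated by
$SL(3,\Z)$ and two copies of $\Z^3$ on which $SL(3,\Z)$ acts without
coinvariants, so it is perfect. For the second statement, use $\rho(A)$ to
arrange $\xi_v=f_1$ and $\xi_w=f_2$. Isotropy then says that $X_v$ and $X_w$ are
the first two columns of an integral skew-symmetric $N$, and we apply
$\nu(-N)$.
\qed

\medskip
Call a subset of $V$ {\bf graphical} if it is contained in some $\Gamma_\Pi$.
Since a skew form on a subspace of $\R^{n*}$ can always be extended, an
isotropic subspace is graphical exactly when it meets $\R^n$ trivially.

The {\bf rows} of a quadruple $(a,b,c,d)$ in $\Lambda$ are the three pairs
$(a,b)$, $(c,d)$, $(a+b,c+d)$. Its {\bf columns} are $(a,c)$, $(b,d)$,
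$(a+c,b+d)$. For $n=4$, we consider
\begin{equation}\label{eq-square}
a=f_1+e_4,\qquad b=f_2-e_3,\qquad c=f_3,\qquad d=f_4.
\end{equation}
The only nonzero inner products are $\langle a,d\rangle=1$ and
$\langle b,c\rangle=-1$. By Lemma \ref{lem-orbit}, all three rows and all three
columns lie in the $P_4$ orbit of $(f_1,f_2)$. Bilinearity of $\eps$ gives the
sign of the Mermin--Peres square:
\begin{equation}\label{eq-mermin}
\prod_{\rm rows}\eps\Big/\prod_{\rm columns}\eps=\eps(b,c)/\eps(c,b)=-1.
\end{equation}
We will need to know that real-valued functions have no such defect.

\begin{lem}\label{lem-square}
Let $n=4$, and let $\delta$ be a real function on graphical pairs in $\Lambda$.
Suppose that on each $\Lambda\cap\Gamma_\Pi$ it has the form
$\delta(v,w)=r(v)+r(w)-r(v+w)$, where $r$ may depend on $\Pi$. Then the sums of
$\delta$ over the rows and over the columns of \eqref{eq-square} are equal.
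\end{lem}
\pf
Write $\delta[a,b,c,d]$ for the row sum minus the column sum. A {\bf move} on a
quadruple adds to $b$ or to $c$ an isotropic $k\in\Lambda$ orthogonal to all
four vectors. Moves preserve inner products. The function $\delta$ is symmetric,
and
$$\delta(x,y+k)-\delta(x,y)=\delta(x+y,k)-\delta(y,k)$$
whenever $\{x,y,k\}$ is graphical. Using this twice for the rows and twice for
the columns, we find that the move $b\mapsto b+k$ adds
$\delta(a+b+c+d,k)-\delta(b,k)$ to both sums. Moves on $c$ behave in the same
way. So a move preserves $\delta[a,b,c,d]$, provided that four isotropic
subspaces of dimension at most $3$ are graphical.

Let $Q$ be the lattice spanned by \eqref{eq-square}. Then $\Lambda=Q\oplus Q'$
orthogonally, where $Q'$ has basis $f_1,f_2,f_3+e_2,f_4-e_1$ and is a sum of two
hyperbolic planes. Identify the sum of $\Z b+\Z c$ and one of these planes with
$\Z^2\otimes\Z^2$, carrying the form $-\det\otimes\det$, so that $b=x\otimes y$
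and $c=x'\otimes y'$ for oriented bases $(x,x')$ and $(y,y')$. An elementary
operation on either basis, such as $x\mapsto x\pm x'$, is a move. Such operations
lead to the bases $(x',-x)$ and $(y',-y)$. Thus a finite sequence of moves
exchanges $b$ and $c$. Since $\delta[a,c,b,d]=-\delta[a,b,c,d]$, it remains only
to arrange that the finitely many subspaces $Y$ occurring in this sequence are
graphical.

The group $SL(2,\R)^2$ acts on $Q'_\R\cong\R^2\otimes\R^2$ as the identity
component of $O(Q'_\R)$, and we let it fix $Q$. The subspace $\R^4$ meets $Q_\R$
and $Q'_\R$ trivially, so it is the graph of an anti-isometry between them, and
its orbit is open in $\cD_4$. The Dirac structures meeting a given $Y$ trivially
are dense in $\cD_4$. Indeed, the condition is Zariski open, and by Witt's theorem
we may test it for $Y\subseteq{\rm span}(f_1,f_2,f_3)$, where $\R^4$ and
$\sigma_{\{4\}}\R^4$ give examples in both components. Hence $hY\cap\R^4=0$ is a
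nonempty Zariski open condition on $h\in SL(2,\R)^2$. This group is irreducible
and its integer points are Zariski dense, so one $h\in SL(2,\Z)^2$ works for
every $Y$. Applying $h$ to the sequence of moves leaves its endpoints fixed.
\qed

\section{Marked equivalences}

For $\Pi\in\cT_n$, $v,w\in V$ and $\lambda\in\Lambda$, put
\begin{equation}\label{eq-beta}
\beta(v,w)=\xi_w\cdot(\Pi\xi_v-X_v),\qquad u_\lambda=U_{\xi_\lambda},\qquad
\alpha_v(u_\lambda)=\ee(\beta(v,\lambda))u_\lambda .
\end{equation}
With $\Gamma=\Gamma_\Pi$, the last formula is the translation action of
$V/\Gamma\cong\R^n$ on $\cA_\Pi$. From \eqref{eq-torus} we get
\begin{equation}\label{eq-marking}
\begin{gathered}
\beta(v,v)=-q(v),\qquad\beta(\Gamma,V)=0,\\
u_\lambda u_\mu=\eps(\lambda,\mu)\ee(\tfrac12\beta(\lambda,\mu))u_{\lambda+\mu},
\qquad \alpha_\lambda={\rm Ad}\,u_\lambda .
\end{gathered}
\end{equation}

We will also call an element $h\in\hO_n$ a {\bf frame}. Its {\bf chart} is
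$\cU_h=h^{-1}\cT_n$; the charts cover $\cD_n$. Let $\cA^h$ be the field over
$\cU_h$ with fibre $\cA_{h\Gamma}$ at $\Gamma$. Its {\bf marking} consists of the
form $\beta(hv,hw)$, the unitaries $\eta_h(\lambda)u_{h\lambda}$ and the
automorphisms $\alpha_{hv}$. By \eqref{eq-eta}, these again satisfy
\eqref{eq-marking} and the last formula of \eqref{eq-beta}.

Let $(\beta,u,\alpha)$ and $(\beta',u',\alpha')$ now be the markings of two
frames $h$ and $h'$ at $\Gamma\in\cU_h\cap\cU_{h'}$. By \eqref{eq-marking},
$\omega=\beta'-\beta$ is a skew form on $V/\Gamma$.

\begin{defi}
A {\bf marked} $\cA^{h'}$--$\cA^h$ equivalence at $\Gamma$ is an equivalence $E$
between the fibres, with a strongly continuous family of invertible linear maps
$W_v$, $v\in V/\Gamma$, such that
\begin{gather*}
W_v(a'\phi a)=\alpha'_v(a')\,W_v(\phi)\,\alpha_v(a),\qquad
\langle W_v\phi,W_v\psi\rangle_{\cA}=\alpha_v(\langle\phi,\psi\rangle_{\cA}),\\
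W_vW_w=\ee(\tfrac12\omega(v,w))W_{v+w},\qquad
W_\lambda\phi=u'_\lambda\phi u_\lambda^*\quad(\lambda\in\Lambda).
\end{gather*}
Over an open subset of $\cU_h\cap\cU_{h'}$, we require a continuous field of
these, with $W_v\phi$ jointly continuous in $v\in V$ and $\phi$. Isomorphisms
must intertwine the $W_v$.
\end{defi}

The left inner product is then covariant as well. Tensor products, with the
operators $W_v\otimes W_v$, and conjugates of marked equivalences are marked.
Moreover, the pullback of $E$ by $g\in\hO_n$, with the operators $W_{gv}$, is a
marked $\cA^{h'g}$--$\cA^{hg}$ equivalence. We call this operation {\bf
transport}; it is a right action of $\hO_n$.

\begin{lem}\label{lem-unique}
Any two marked $\cA^{h'}$--$\cA^h$ equivalences, over a point or an open set,
are locally isomorphic. Their automorphisms are the multiplications by continuous
functions with values in the unit circle $\T$.
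\end{lem}
\pf
After tensoring with a conjugate and transporting, we need only compare a marked
self-equivalence $F$ of $\cA^1$ with the identity. Here $\omega=0$, so $W$ is an
action of $\R^n$. It is trivial on $\Z^n$, where $u_\lambda=1$. On a given fibre,
some spectral subspace of this $\T^n$ action is nonzero, and multiplication by a
suitable $U_m$ gives a nonzero invariant vector. Extend it to a section and
average to obtain a nonvanishing invariant local section $\phi$.

Both inner products of $\phi$ with itself are translation invariant. They
therefore equal the scalar $\|\phi\|^2$, which we normalize to be $1$. Then every
$\psi$ equals $\phi\langle\phi,\psi\rangle_{\cA}$, and
$u_\lambda\phi u_\lambda^*=W_\lambda\phi=\phi$. Hence $a\mapsto\phi a$ is an
isomorphism from the identity equivalence onto $F$. Any other invariant section
is a scalar function times $\phi$, which gives the last statement.
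\qed

\medskip
The relations in the definition also tell us how to construct $E$: they present
a Heisenberg group, and $E$ is the completed Schwartz space of its Schr\"odinger
representation.

\begin{prop}\label{prop-exist}
A marked $\cA^{h'}$--$\cA^h$ equivalence exists near each point of
$\cU_h\cap\cU_{h'}$.
\end{prop}
\pf
By transport, we may take $h=1$ and $h'=g$. Put $L=g^{-1}\R^n$ and
$L_\Z=L\cap\Lambda$. Since $L$ is complementary to $\Gamma$, we identify
$V/\Gamma$ with $L$. By \eqref{eq-beta}, for $l\in L$ we have $\beta'(V,l)=0$ and
$\beta'(l,w)=-\langle l,w\rangle$. For $l\in L_\Z$, the unitary $u'_l$ is the
scalar $\eta_g(l)$.

Let $\widetilde H$ be the central extension of $L\times\Z^{n*}$ by $\T$ with
relations
\begin{gather*}
W_xW_y=\ee(\tfrac12\omega(x,y))W_{x+y},\qquad
R_mR_k=\ee(-\tfrac12\beta(m,k))R_{m+k},\\
W_xR_m=\ee(-\beta(x,m))R_mW_x .
\end{gather*}
Put $S_\lambda=W_\lambda R_{\xi_\lambda}^{-1}$ for $\lambda\in\Lambda$. These
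relations show that $S_\lambda$ commutes with every $R_m$, and that
\begin{equation}\label{eq-S}
W_xS_\lambda W_x^{-1}=\ee(\beta'(x,\lambda))S_\lambda,\qquad
S_\lambda S_\mu=\eps(\lambda,\mu)\ee(\tfrac12\beta'(\lambda,\mu))S_{\lambda+\mu}.
\end{equation}
Thus the $S_\lambda$ multiply like the $u'_\lambda$, and the elements
$\eta_g(l)S_l$, $l\in L_\Z$, form a discrete central subgroup meeting $\T$
trivially. Let $H$ be the quotient by this subgroup. It is a central extension of
$$C=(L\times\Z^{n*})/\{(l,-\xi_l):l\in L_\Z\},$$
a group which does not depend on $\Gamma$.

The $R_m$ project to a lattice $D\cong\Z^{n*}$ in $C$, with $C/D=L/L_\Z$. An
element $W_xR_m^{-1}$ commutes with all $R_k$ exactly when $\beta(x-m,k)\in\Z$
for all $k$, that is, when $x\equiv(X,m)$ modulo $\Gamma$ for some $X\in\Z^n$.
So the annihilator $D^\perp$ for the commutator pairing is the image
$\Lambda/L_\Z$ of the $S_\lambda$. By \eqref{eq-S} and unimodularity of
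$\Lambda$, it is the Pontryagin dual of $C/D$. Every character of $D$ comes from
some $W_x$. It follows that the commutator pairing identifies $C$ with its dual.

We next put the pairing in standard form, locally continuously in $\Gamma$. By
self-duality, $C\cong\R^p\times F\times\T^r\times\Z^r$ with $F$ finite. The
factor $\T^r$ pairs trivially with the first three factors, hence perfectly with
$\Z^r$. By adding elements of $\T^r$ determined by the values of the pairing, we
first make $\Z^r$ isotropic and then make $\R^p\times F$ orthogonal to it. The
factors $\R^p$ and $F$ are orthogonal and nondegenerate. On $\R^p$ we choose a
symplectic basis continuously. On $F$ the pairing is locally constant in
$\Gamma$, and it is isomorphic to the standard pairing on some
$F_0\times\widehat F_0$. We obtain a continuous family of isomorphisms
$$j_\Gamma:C\to B\times\widehat B,\qquad B=\R^{p/2}\times\Z^r\times F_0,$$
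which carry the pairing to that of the Weyl operators on $L^2(B)$.

Represent the coordinate axes of $L$ by one-parameter groups of Weyl operators,
and the $R_{f_i}$ by Weyl operators, all lying over $j_\Gamma$ and continuous in
$\Gamma$. This defines a representation of $\widetilde H$ in which the
$\eta_g(l)S_l$ act by a character of $L_\Z$. We cancel it by multiplying $W$ by a
character of $L$, again chosen locally continuously. We now have a representation
of $H$.

On the Schwartz space $\cS(B)$, set $\phi U_m=R_m^{-1}\phi$ and
$u'_\lambda\phi=S_\lambda\phi$. Rieffel's theorem
\cite[Theorem 2.15]{ri:modules} states that, for a lattice
$D\subset B\times\widehat B$, the space $\cS(B)$ completes to an equivalence
between the twisted group $C^*$-algebras of $D^\perp$ and $D$. In our notation,
the inner products are
$$\langle\phi,\psi\rangle_{\cA}=\sum_{m\in\Z^{n*}}(\phi U_m,\psi)\,U_m,\qquad
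{}_{\cA'}\langle\phi,\psi\rangle=
\kappa\sum_{\lambda\in\Lambda/L_\Z}(u'_\lambda\psi,\phi)\,u'_\lambda ,$$
where $(\ ,\ )$ is the $L^2$ product, linear in the second variable, and
$\kappa^{-1}$ is the covolume of $j_\Gamma D$. The relations of $H$ and the
unitarity of the $W_x$ say that this equivalence is marked.

Finally, we generate the continuous sections by the continuous maps
$\Gamma\mapsto\phi(\Gamma)\in\cS(B)$. This class is preserved by $R_m$,
$S_\lambda$ and $W_v$, continuously in $v$. Up to continuous phases, the
coefficients in the two series are the values of a continuous family of Schwartz
functions on $B\times\widehat B$ along a continuous family of lattices. The series
therefore converge locally uniformly, and the inner products are continuous
sections.
\qed

\medskip
For the sheaf $\underline\T$ of continuous circle-valued functions on a manifold
$O$, we have $H^k(O,\underline\T)=H^{k+1}(O,\Z)$ for $k\ge1$. By Lemma
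\ref{lem-unique}, the obstruction to patching local marked equivalences lies in
$H^2(O,\underline\T)$, and that to patching local isomorphisms lies in
$H^1(O,\underline\T)$. This gives:

\begin{co}\label{co-contractible}
Over a contractible open subset of $\cU_h\cap\cU_{h'}$, a marked
$\cA^{h'}$--$\cA^h$ equivalence exists and is unique up to isomorphism.
\end{co}

\section{Functoriality under the $O(n,n|\Z)$ action}

We first examine what an arbitrary functorial system does to centers. For
$v\in\Lambda$, let $\cT(v)=\{\Pi\in\cT_n:v\in\Gamma_\Pi\}$, which is empty or a
rational affine subspace. By \eqref{eq-torus}, the center of $\cA_\Pi$ is the
closed span of the $u_v$ with $v\in\Lambda\cap\Gamma_\Pi$, and these satisfy
$u_vu_w=\eps(v,w)u_{v+w}$.

An equivalence $E(g,\Pi)$ induces an isomorphism $\varphi_g$ from the center of
$\cA_\Pi$ to that of $\cA_{g\Pi}$, characterized by $\varphi_g(z)\psi=\psi z$. In
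a functorial system, condition (i) gives $\varphi_{gh}=\varphi_g\varphi_h$.
Condition (ii), applied to the algebras of sections over small compact subsets of
$\cT(v)$, shows that $\varphi_g(u_v)$ is continuous along $\cT(v)$.

\begin{lem}\label{lem-center}
Let $n\ge3$. In any functorial system for $P_n$, we have
$\varphi_g(u_v)\in\T u_{gv}$ at every point of $\cT(v)$.
\end{lem}
\pf
Suppose first that $v$ is primitive. If $w\notin\Z v$ and $\{v,w\}$ is graphical,
then $\xi_v$ and $\xi_w$ are independent. As $n\ge3$, some skew matrix kills
$\xi_v$ but not $\xi_w$, so $\cT(v)\cap\cT(w)$ is a proper subspace of $\cT(v)$.
Hence $\Lambda\cap\Gamma_\Pi=\Z v$ on a dense subset of $\cT(v)$, and there
$\varphi_g(u_v)\in C^*(u_{gv})$. By continuity of Fourier coefficients, this
inclusion holds on all of $\cT(v)$.

Now let $\Pi$ be rational, and let $v_1,\dots,v_n$ be a basis of
$\Lambda\cap\Gamma_\Pi$. The center of $\cA_{g\Pi}$ is $C(\T^n)$, with coordinates
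$t_i=u_{gv_i}$. The preceding paragraph, applied to $v_i$ and to $v_i+v_j$, gives
continuous functions with
$$\varphi_g(u_{v_i})=F_i(t_i),\qquad F_i(t_i)F_j(t_j)=F_{ij}(t_it_j)\quad(i\ne j).$$
It follows that the functions $F_i/F_i(1)$ are all equal and multiplicative. They
are therefore $t\mapsto t^k$, and $k=\pm1$ because $\varphi_g$ is onto. Thus
$\varphi_g(u_v)\in\T u_{kgv}$ for all $v\in\Lambda\cap\Gamma_\Pi$.

Rational points are dense in the connected space $\cT(v)$. So for $v\neq0$ the
same relation holds throughout $\cT(v)$ with a constant sign $k(v)$, and
$k(v)=k(w)$ for graphical pairs. Each graphical $v$ forms a graphical pair with
some nonzero $m\in\Z^{n*}$: take $m\cdot X_v=0$ and $m\notin\R\xi_v$. All such $m$
lie in $\Gamma_0$. Hence the sign depends only on $g$. It is a character of the
perfect group $P_n$, so it is $1$.
\qed

\begin{thm}\label{thm-functor}
For every $n$, the marked equivalences form a functorial system for $\hO_n$. The
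group $O(n,n|\Z)$ has a functorial system if and only if $n\le3$. For $n\ge4$,
even its subgroup $P_n$ has none.
\end{thm}
\pf
For $g\in\hO_n$, let $E(g,\Pi)$ be the marked $\cA^g$--$\cA^1$ equivalence at
$\Gamma_\Pi$. Transport makes $E(g,h\Pi)$ a marked $\cA^{gh}$--$\cA^h$ equivalence
at $\Gamma_\Pi$. So both sides of Definition \ref{def-system}(i) are marked
$\cA^{gh}$--$\cA^1$ equivalences, and they are isomorphic by Lemma
\ref{lem-unique}. Condition (ii) follows from Proposition \ref{prop-exist}. Since
only elements of determinant $1$ occur in Definition \ref{def-system}, Lemma
\ref{lem-split} gives a system for $O(n,n|\Z)$ when $n\le3$.

Suppose that $n\ge4$ and that $P_n$ has a functorial system. After applying Lemma
\ref{lem-center}, we restrict all matrices, vectors and group elements to the
first four coordinates. Thus $\cT(v)$ now denotes a subspace of $\cT_4$. The
element $\iota=\rho(-1)$ is central in $P_4$, fixes each point of $\cT_4$, and
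sends $v$ to $-v$. Since $\cT(v)$ is contractible, there is a continuous real
function $r_v$ on it with
$$\varphi_\iota(u_v)=\ee(r_v)\,u_v^* .$$
Put $z_v=\ee(-r_v/2)u_v$. Then $\pm z_v$ are the only continuous sections $z$ of
$\T u_v$ with $\varphi_\iota(z)=z^*$. As $\iota$ is central, it follows that
$\varphi_g(z_v)=\pm z_{gv}$ for all $g\in P_4$. The stabilizer of $f_1$ is perfect,
so it fixes $z_{f_1}$. After adding $1$ to some of the $r_v$, we therefore have
\begin{equation}\label{eq-equivariant}
\varphi_g(z_v)=z_{gv}\qquad(g\in P_4,\ v\in P_4f_1).
\end{equation}

For a graphical pair, put $\delta(v,w)=r_v+r_w-r_{v+w}$ on $\cT(v)\cap\cT(w)$.
Applying $\varphi_\iota$ to $u_vu_w=\eps(v,w)u_{v+w}$ shows that this function is
integer-valued, hence constant. So $\delta$ satisfies the hypothesis of Lemma
\ref{lem-square}, and
$$z_vz_w=\eps(v,w)(-1)^{\delta(v,w)}z_{v+w}.$$
By \eqref{eq-equivariant}, the sign in this relation is the same for all pairs in
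the orbit of $(f_1,f_2)$. Its products over the three rows and over the three
columns of \eqref{eq-square} are therefore equal. But by \eqref{eq-mermin} and
Lemma \ref{lem-square}, their ratio is $-1$. This is a contradiction.
\qed

\section{Quantization in families}

We now glue the fields $\cA^h$. The cocycle formalism is the usual one for
$2$-gerbes \cite{br}, and the passage to an algebra follows the construction of
Raeburn and Taylor \cite{rt}.

\begin{defi}
A {\bf gluing datum} $\mathbf E$ on an open set $O\subseteq\cD_n$ consists of a
locally finite open cover $\{O_i\}$, frames $h_i$ with $O_i\subseteq\cU_{h_i}$,
marked $\cA^{h_i}$--$\cA^{h_j}$ equivalences $E_{ij}$ over $O_{ij}=O_i\cap O_j$,
and isomorphisms $\mu_{ijk}:E_{ij}\otimes E_{jk}\to E_{ik}$ over triple
intersections which satisfy the associative law.
\end{defi}

Matrix multiplication makes $\bigoplus_{i,j}C_0(O_{ij},E_{ij})$ an algebra. Over
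$O_k$, the maps $\mu_{ijk}$ identify it with a dense $*$-algebra of compact
operators on the full Hilbert $\cA^{h_k}$-module
$\bigoplus_jC_0(O_{jk},E_{jk})$. By associativity, tensoring with $E_{kl}$
intertwines the identifications for $k$ and $l$. So the involution and fibre norms
do not depend on $k$. The completion is a continuous field $\cA(\mathbf E)$ over
$O$, equivalent over each $O_k$ to $\cA^{h_k}$. Refining the cover replaces it by
an equivalent field.

Given two gluing data $\mathbf E'$ and $\mathbf E$, pass to a common refinement
which is a good cover. Using Corollary \ref{co-contractible}, choose marked
$\cA^{h'_i}$--$\cA^{h_i}$ equivalences $F_i$ and isomorphisms
$E'_{ij}\otimes F_j\cong F_i\otimes E_{ij}$. By Lemma \ref{lem-unique}, their
failure to respect $\mu'$ and $\mu$ is a \v Cech $2$-cocycle with values in
$\underline\T$. Its class
$$\Delta(\mathbf E',\mathbf E)\in H^3(O,\Z)$$
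is independent of the choices, natural under transport, and additive:
$\Delta(\mathbf E'',\mathbf E)=\Delta(\mathbf E'',\mathbf E')+
\Delta(\mathbf E',\mathbf E)$. If it vanishes, we call the two data {\bf
equivalent}. In that case the isomorphisms can be corrected so that the
$F_i\otimes E_{ij}$ and their conjugates join $\mathbf E'$ and $\mathbf E$ into
one gluing datum. Its algebra contains $\cA(\mathbf E')$ and $\cA(\mathbf E)$ as
complementary full corners, so these fields are equivalent.

\begin{prop}\label{prop-glue}
There is a gluing datum on $\cD_n$. If $n\neq4$, it can be chosen equivalent to
all of its transports by $\hO_n$.
\end{prop}
\pf
The subgroup $\Sigma\subset\hO_n$ acts freely on $\cD_n\cong O(n)$, and the
quotient is the manifold ${\rm Fl}$ of complete flags in $\R^n$. Take a fine
finite good cover of ${\rm Fl}$. The sheets over its members form a good cover of
$\cD_n$ by subsets of charts, freely permuted by $\Sigma$. Using Corollary
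\ref{co-contractible}, choose $h_i$, $E_{ij}$ and $\mu_{ijk}$ for one
representative of each $\Sigma$ orbit of indices, pairs and triples, and define the
others by transport.

The failure of associativity is a \v Cech $3$-cocycle with values in
$\underline\T$. It is $\Sigma$-invariant, so its class $o\in H^4(\cD_n,\Z)$ is
pulled back from ${\rm Fl}$. The ring $H^*({\rm Fl},\Z/2)$ is generated by the
Stiefel--Whitney classes of the tautological line bundles \cite{bo}, and these
bundles become trivial on $O(n)$. Hence $o$ is divisible by $2$. On the other hand,
$H^4(SO(n),\mathbb Q)=0$, and all torsion in $H^*(SO(n),\Z)$ has order $2$
\cite[Sections 3.D and 3.E]{ha}. Therefore $o=0$, and multiplying the $\mu_{ijk}$
by suitable functions gives a gluing datum.

Let $\mathbf E$ be its restriction to the component $\cD^+\cong SO(n)$ which
contains $\cT_n$, and let $G\subset\hO_n$ be the preimage of $SO(n,n|\Z)$. For
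$n\ne4$, the group $H^3(\cD^+,\Z)$ is zero or infinite cyclic, and the real
cohomology in degree $3$ is spanned by the Cartan form ${\rm tr}(x^{-1}dx)^3$. This
form is invariant under $O(n)\times O(n)$, so $G$ acts trivially on
$H^3(\cD^+,\Z)$. Thus $g\mapsto\Delta(g^*\mathbf E,\mathbf E)$ is a homomorphism
from $G$ to a torsion-free group. Now $SO(n,n|\Z)$ is generated by
$\rho(GL(n,\Z))$ and its conjugate by $\sigma_{\{1\}}$, and $GL(n,\Z)$ is generated
by elements of finite order. So $G$ is also generated by elements of finite order,
and the homomorphism vanishes. On the other component of $\cD_n$, we use the
transport of $\mathbf E$ by $\sigma_{\{1\}}\in\Sigma$.
\qed

\medskip
Let $\cK$ be the algebra of compact operators on a separable Hilbert space of
infinite dimension. By \cite[Section 3]{bgr}, an equivalence between separable
stable $C^*$-algebras is induced by an isomorphism, unique up to an inner
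automorphism (conjugation by a unitary multiplier). For an equivalence of fields,
this isomorphism is linear over the functions on the base, so it is an isomorphism
of fields.

We will also use Elliott's description of $K$-theory \cite{ell}; see \cite{elpw}
for its behavior along paths. There are identifications
$K_0(\cA_\Pi)=\bigwedge^{\rm even}\Z^{n*}$ with the following properties. At
$\Pi=0$ the identification is the Chern character. For the algebra of sections
along a path in $\cT_n$, the evaluation maps are isomorphisms on $K_0$, compatible
with the identifications. Every tracial state of $\cA_\Pi$ induces the functional
$\tau_\Pi$ given by pairing with $\exp(\pm\Pi)$, where the sign is a fixed
convention.

We can now prove our main theorem.

\begin{thm}\label{thm-main}
There is a continuous field $\mathbb A$ of $C^*$-algebras over $\cD_n$ with the
following properties.
\begin{enumerate}
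\item[(a)] Its restriction to $\cT_n$ is the field $\cA_\Pi\otimes\cK$, and its
fibre at any $\Gamma$ is isomorphic to $\cA_{\Gamma,M}\otimes\cK$.
\item[(b)] Each $g\in\hO_n$ is covered by an automorphism $\Phi_g$ of $\mathbb A$,
and $\Phi_g\Phi_h\Phi_{gh}^{-1}$ is inner on every fibre.
\item[(c)] Automorphisms as in (b), indexed by $O(n,n|\Z)$ itself, exist if and
only if $n\le3$.
\item[(d)] A homeomorphism $f$ between connected open subsets of $\cD_n$ is covered
by an isomorphism of the restrictions of $\mathbb A$ if and only if it is the
restriction of an element of $O(n,n|\Z)$.
\end{enumerate}
\end{thm}
\pf
Let $n\ne4$, take $\mathbf E$ from Proposition \ref{prop-glue}, and put
$\mathbb A=\cA(\mathbf E)\otimes\cK$. Each chart $\cU_h$ is contractible, so over it
$\mathbf E$ is equivalent to the datum consisting of $\cA^h$ alone. This gives (a).
The equivalences between $g^*\mathbf E$ and $\mathbf E$ give the $\Phi_g$. On a
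fibre, $\Phi_g\Phi_h\Phi_{gh}^{-1}$ corresponds to a marked self-equivalence, which
is trivial by Lemma \ref{lem-unique}. This proves (b).

For $n=4$, embed $\cD_4$ in $\cD_5$ by $\Gamma\mapsto\Gamma\oplus\R f_5$. Over the
image, $\alpha_{f_5}$ and $W_{f_5}$ are the identity. Hence $u_{f_5}$ is central in
every $\cA^h$ and acts in the same way on both sides of every marked equivalence. It
is unchanged under transport by $\hO_4$. We may therefore restrict the entire
construction for $n=5$ to $\cD_4$ and divide by the relation $u_{f_5}=1$. In a frame
from $\hO_4$, this turns $\cA_{\Pi\oplus0}=\cA_\Pi\otimes C(\T)$ into $\cA_\Pi$. So
we obtain a continuous field satisfying (a) and (b).

Automorphisms as in (c) give a functorial system when restricted to $\cT_n$, so they
do not exist for $n\ge4$, by Theorem \ref{thm-functor}. For $n\le3$, let $s$ be the
splitting in Lemma \ref{lem-split}, and let $\sigma=\sigma_{\{1\}}\in\Sigma$. If $g$
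maps $\sigma^i\cD^+$ to $\sigma^j\cD^+$, with $i,j\in\{0,1\}$, we use over
$\sigma^i\cD^+$ the automorphism attached to
$\sigma^js(\sigma^jg\sigma^i)\sigma^i\in\hO_n$. These elements multiply correctly,
so (c) follows from (b).

It remains to prove ``only if'' in (d). Near any given point, we may compose $f$ on
both sides with elements of $O(n,n|\Z)$ and assume that it maps a ball in $\cT_n$
into $\cT_n$. The isomorphisms of fibres induce maps
$T:K_0(\cA_{f(\Pi)})\to K_0(\cA_\Pi)$. By considering paths, we see that $T$ does not
depend on $\Pi$. Traces correspond to traces, so
\begin{equation}\label{eq-trace}
\tau_{f(\Pi)}(x)=\tau_\Pi(Tx)/\tau_\Pi(T1).
\end{equation}
Taking $x=f_i\wedge f_j$ shows that the entries of $f(\Pi)$ are rational functions of
$\Pi$. Thus $f$ is real analytic, and it suffices to identify it near one point.

Rational Dirac structures are dense and form a single $O(n,n|\Z)$ orbit
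\cite[Lemma 3.5]{el2}. They are preserved by $f$, since $\Pi$ is rational exactly
when the center of $\cA_\Pi$ is $C(\T^n)$. So we may assume that $f(0)=0$. A
self-equivalence of $C(\T^n)$ is given by a homeomorphism and a line bundle. Hence
$Tx=e^N\wedge A^tx$ for some $A\in GL(n,\Z)$ and some integral $2$-form $N$. The
functional $\tau_\Pi$ is the pure spinor of the graph of $\pm\Pi$, and
$e^N\wedge{}$ is the spin lift of the shear $(X,\xi)\mapsto(X,\xi\pm NX)$. Therefore
\eqref{eq-trace} becomes
$$f(\Pi)=A\,\Pi(1\pm N\Pi)^{-1}A^t,$$
which is the action of an element of $O(n,n|\Z)$.
\qed

\medskip
Pulling back $\mathbb A$ extends Theorem \ref{thm-tw} to Dirac structures depending
on parameters, even when no subtorus is complementary to all of their characteristic
foliations.

\begin{co}
For every continuous map $\gamma$ from a compact Hausdorff space $Y$ to $\cD_n$, the
stabilized quantizations of the $\gamma(y)$ form a continuous field
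$\gamma^*\mathbb A$ over $Y$. For $g\in O(n,n|\Z)$, the fields $\gamma^*\mathbb A$
and $(g\gamma)^*\mathbb A$ are isomorphic.
\end{co}

\section{Final remarks}

\begin{rk}
{\em The Picard groupoid in \cite[Remark 5.2]{tw} has the pairs $(\Gamma,M)$ as
objects. Choose for each pair a frame $h$ and an identification
$\cA_{\Gamma,M}\cong\cA_{h\Gamma}$. To $g\in\hO_n$ and objects $(\Gamma,M)$,
$(g\Gamma,M')$ with frames $h$, $h'$, assign the bimodule $E(h'gh^{-1},h\Gamma)$. By
Theorem \ref{thm-functor}, this assignment respects composition. For $g=1$ it gives
the equivalences for a change of transversal, whose existence we have nowhere
assumed.}
\end{rk}

\begin{rk}
{\em Every element of $P_n$ acts on the field $\cA_\Pi$ by evident isomorphisms of
unital algebras. The obstruction for $n\ge4$ is thus already present among these
isomorphisms, and Theorem \ref{thm-functor} shows that allowing bimodules does not
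remove it. It also shows that the negative part of Theorem \ref{thm-main}(c) holds
for every field satisfying (a).}
\end{rk}

\begin{rk}
{\em Our positive results on composition concern isomorphism classes of bimodules,
or automorphisms up to fibrewise inner ones. We have not proved that some finite
extension of $O(n,n|\Z)$ acts strictly on a field satisfying Theorem
\ref{thm-main}(a). That would require the vanishing of a further scalar obstruction,
the equivariant version of the class $o$, which we have not computed.}
\end{rk}

\end{document}
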